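\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Short Proof of the Uniformization Criterion for Hereditarily
Separable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eklof, Mekler and Shelah proved that a non-free hereditarily separable
group of cardinality $\aleph_1$ exists exactly when some ladder system on
a stationary subset of $\omega_1$ has monochromatic uniformization for
$\omega$ colours. We give a short, elementary proof of both implications.
In the harder one, the ladders come from sequences tending to zero in
Euclidean space, and a colouring is uniformized by means of a single
congruence modulo $6$.
\end{abstract}

\section*{Introduction}

Call an abelian group {\bf separable} if its pure subgroups of finite
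rank are all free direct summands, and {\bf hereditarily separable} if all
of its subgroups are separable. Free groups are hereditarily separable, and
so, more generally, are Whitehead groups. By work of Shelah
\cite{Sh74,Sh79,Sh80}, ZFC does not decide whether there are any non-free
examples. Shelah also showed that the existence of a non-free Whitehead
group of cardinality $\aleph_1$ amounts to a uniformization principle (see
\cite[\S XII.3]{EM}). The corresponding result for hereditarily separable
groups is due to Eklof, Mekler and Shelah \cite{EMS}:

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item Some hereditarily separable group of cardinality $\aleph_1$ is not
free.
\item Some ladder system on a stationary subset of $\omega_1$ has
monochromatic uniformization for $\omega$ colours.
\end{enumerate}
\end{theorem}

The terms in (2) are defined in the Preliminaries. We show in
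section~\ref{suff} that (2) is sufficient for (1), and in section~\ref{nec}
that it is necessary.

Most of the work in \cite{EMS} lies in necessity. There the non-free
quotients in a filtration of the group are first normalized. A colouring is
then coded into a subgroup by a transfinite recursion, with an inner
recursion at each step. It is decoded by successive guesses at a
projection, each tested on an auxiliary group, and wrong guesses are
excluded with the help of a lemma on Richman types. Finally, a result from
\cite{EM} turns the outcome into a ladder system. We know of no later proof
by a different method. Eklof and Shelah \cite[Appendix]{ES} simplified the
proof of the analogous implication for Whitehead groups, but that
implication has a stronger hypothesis.

Our proof of necessity replaces the recursions, the guessing and the
analysis of types by one observation: a non-free subgroup of $\Q^r$
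contains non-zero vectors tending to $0$, and every linear form tends to
$0$ along them. Such sequences, read modulo the given group, serve as the
ladders. A colouring is coded by a homomorphism into $\Z/6\Z$, defined
summand by summand on a direct sum. Separability converts it into an
integer-valued function, and the colouring is uniformized because an
integer of absolute value less than $1$ is zero. From \cite{EMS} we retain
the plan of coding the colouring in a subgroup and projecting that subgroup
onto a pure cyclic subgroup.

For sufficiency we use essentially the group and the colouring of
\cite{EMS}, together with their observation that the colour propagates
along a ladder. The saving here is in the verification. We lift a
homomorphism defined on the whole group, by giving its values on a vector
space basis. Consequently we need neither a reduction to special subgroups
nor presentations of those subgroups.

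\section*{Preliminaries}

All groups are abelian. Besides basic facts about closed unbounded sets
(clubs) and finitely generated groups, we use two classical theorems
\cite[19.1 and 21.1]{Fu}. One is Pontryagin's criterion: a countable
torsion-free group is free if its subgroups of finite rank are free. The
other is that a homomorphism from a subgroup of $G$ to a divisible group
extends to $G$.

A torsion-free group $G$ is regarded as a subgroup of the rational vector
space $V=\Q\otimes G$. Any homomorphism from a subgroup of $V$ to $\Q$
extends to a linear form on $V$. If $|G|=\aleph_1$, a {\bf filtration} of
$V$ is a continuous increasing chain
$\langle V_\alpha:\alpha<\omega_1\rangle$ of countable subspaces with union
$V$, and we write $G_\alpha=G\cap V_\alpha$.

Our first lemma is a version of the classical argument that connects
separability with the absence of torsion in $\mathrm{Ext}(-,\Z)$; compare
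\cite[\S IV.2 and VII.4.2]{EM}. Recall that $\Z[1/p]/\Z$ is a countable
divisible $p$-group.

\begin{lemma}\label{lift}
Let $G$ be torsion-free. Suppose that, for every prime $p$, every
homomorphism $G\to\Z[1/p]/\Z$ lifts to a homomorphism $G\to\Z[1/p]$. Then
$G$ is hereditarily separable.
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups, since $\Z[1/p]/\Z$ is divisible. So it
is enough to show that it implies separability. First we note:
\begin{quote}
$(*)$ if $b\in G\setminus pG$, there is a homomorphism $g\colon G\to\Z$
with $p\nmid g(b)$.
\end{quote}
Indeed, since $G/pG$ is a vector space, some homomorphism
$G\to\frac1p\Z/\Z$ is non-zero at $b$. If $h$ lifts it, take $g=ph$.

Let $Z$ be a pure subgroup of $G$ of rank one. The group $\Q$ does not
satisfy the hypothesis, as it maps onto $\Z[1/2]/\Z$ but has no non-zero
map to $\Z[1/2]$. Hence $Z\not\cong\Q$, and so $Z\neq pZ=Z\cap pG$ for some
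$p$. By $(*)$, there is a non-zero homomorphism $Z\to\Z$. Thus $Z$ is
cyclic, say $Z=\Z b$. Now $b\notin pG$ for every $p$, so by $(*)$ the ideal
$\{g(b):g\in\mathrm{Hom}(G,\Z)\}$ is all of $\Z$. Taking $g(b)=1$ gives
$G=Z\oplus\ker g$.

If $H$ is pure in $G$ of finite rank $r>1$, choose such a $Z$ inside $H$.
Then $H=Z\oplus(H\cap\ker g)$, and $H\cap\ker g$ is pure of rank $r-1$ in
$\ker g$, which again satisfies the hypothesis. By induction on $r$, the
subgroup $H$ is a free direct summand of $G$.
\end{proof}

Let $S$ be a set of countable limit ordinals. A {\bf ladder system} on $S$
is a family $\eta=\langle\eta_\delta:\delta\in S\rangle$ of strictly
increasing cofinal maps $\eta_\delta\colon\omega\to\delta$. It has {\bf
monochromatic uniformization for $\lambda$ colours} if for each
$c\colon S\to\lambda$ there are $f\colon\omega_1\to\lambda$ and natural
numbers $n_\delta$ such that
\[
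f(\eta_\delta(n))=c(\delta)\qquad(\delta\in S,\ n\geq n_\delta).
\]
We then say that $f$ {\bf uniformizes} $c$.

The next lemma is the familiar argument that a normal space separates
countable discrete families of closed sets. (See \cite{BEGPS} for the
relation between uniformization and normality.)

\begin{lemma}\label{two}
A ladder system with monochromatic uniformization for $2$ colours has it
for $\omega$ colours.
\end{lemma}

\begin{proof}
Given $c\colon S\to\omega$, let $f_j$ uniformize the characteristic
function of $c^{-1}\{j\}$. Let $f(\xi)$ be the least $j$ with $f_j(\xi)=1$,
or $0$ if there is none. Fix $\delta\in S$. For large $n$, the finitely
many $f_j$ with $j<c(\delta)$ vanish at $\eta_\delta(n)$, while
$f_{c(\delta)}$ does not. So $f(\eta_\delta(n))=c(\delta)$.
\end{proof}

\section{Sufficiency}\label{suff}

\begin{theorem}\label{suffthm}
Let $S\subseteq\omega_1$ be stationary, and let $\eta$ be a ladder system
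on $S$ with monochromatic uniformization for $\omega$ colours. Then some
hereditarily separable group of cardinality $\aleph_1$ is not free.
\end{theorem}

\begin{proof}
Let $p_0<p_1<\cdots$ be the primes. Let $V$ be the rational vector space
with a basis consisting of vectors $x_s$, one for each finite sequence $s$
of countable ordinals, and vectors $y_{\delta,0}$ for $\delta\in S$. Write
$x_{\delta,n}$ for $x_s$ when
$s=\langle\eta_\delta(0),\dots,\eta_\delta(n)\rangle$, and define
$y_{\delta,n+1}\in V$ by
\begin{equation}\label{rel}
p_n\,y_{\delta,n+1}=y_{\delta,n}+x_{\delta,n}.
\end{equation}
The subgroup $G$ generated by all the $x_s$ and $y_{\delta,n}$ is
torsion-free and has cardinality $\aleph_1$.

To see that $G$ is not free, filter $V$ by letting $V_\alpha$ be the span
of the $x_s$ with $s\in{}^{<\omega}\alpha$ and the $y_{\gamma,0}$ with
$\gamma\in S\cap\alpha$. If $G$ had a basis, then $G_\delta$ would be
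generated by part of that basis for a club of $\delta$. So $G/G_\delta$
would be free for some $\delta\in S$. But $y_{\delta,0}+G_\delta$ is
non-zero, and by (\ref{rel}) it is divisible by every prime.

We now check the hypothesis of Lemma~\ref{lift}. Fix $k$, put
$R=\Z[1/p_k]$, and let $\varphi\colon G\to R/\Z$ be a homomorphism. For
$g\in G$, let $\rho(g)\in R\cap[0,1)$ be the representative of
$\varphi(g)$. Since $R/\Z$ is countable, we can uniformize the colouring
$c(\delta)=\varphi(y_{\delta,k+1})$. Let the numbers $n_\delta$ witness
this, and increase them so that $n_\delta>k$.

The vectors $x_s$ and $y_{\delta,n_\delta}$ form a basis of $V$. Define a
linear form $h\colon V\to\Q$ by
\begin{align*}
h(y_{\delta,n_\delta})&=\rho(y_{\delta,n_\delta}),\\
h(x_{\delta,n})&=p_n\rho(y_{\delta,n+1})-\rho(y_{\delta,n})
   &&\text{if }n\geq n_\delta,\\
h(x_s)&=\rho(x_s)&&\text{for the remaining }x_s.
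\end{align*}
We must check that the second line is unambiguous. Suppose that
$x_{\gamma,m}=x_{\delta,n}$, where $m\geq n_\gamma$ and $n\geq n_\delta$.
Then $m=n$, and the two ladders agree up to and including $n$. Hence
$c(\gamma)=c(\delta)$, and $x_{\gamma,i}=x_{\delta,i}$ for $i\leq n$.
Multiplication by $p_i$ is injective on $R/\Z$ for $i>k$. So, starting from
$c(\gamma)=c(\delta)$, equation (\ref{rel}) gives
$\varphi(y_{\gamma,i})=\varphi(y_{\delta,i})$ for $i=k+1,\dots,n+1$ in
turn. The cases $i=n$ and $i=n+1$ show that $\gamma$ and $\delta$ prescribe
the same value.

By (\ref{rel}) and induction, $h(y_{\delta,n})=\rho(y_{\delta,n})$ for all
$n\geq n_\delta$. Therefore $h(g)$ lies in $R$ and represents $\varphi(g)$
whenever $g$ is one of the $x_s$, or one of the $y_{\delta,n}$ with
$n\geq n_\delta$. These elements generate $G$, again by (\ref{rel}). So the
restriction of $h$ to $G$ lifts $\varphi$.
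\end{proof}

\section{Necessity}\label{nec}

The only information we need about non-free groups of finite rank is the
following.

\begin{lemma}\label{null}
Let $A$ be a non-free torsion-free group of finite rank. Then there are
elements $a_n\in A$ $(n<\omega)$ such that
\begin{enumerate}
\item[(i)] $h(a_n)\to0$ in the usual absolute value, for every homomorphism
$h\colon A\to\Q$;
\item[(ii)] the subgroup generated by the $a_n$ has a homomorphism $\psi$
into $\Z/6\Z$ with $\psi(a_n)\neq0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $\Z^r\subseteq A\subseteq\Q^r$. Homomorphisms $A\to\Q$
are restrictions of linear forms, so (i) holds whenever $a_n\to0$ in the
Euclidean norm. For (ii), a map into $\Z/2\Z$ or $\Z/3\Z$ will do, since
both groups embed in $\Z/6\Z$.

Suppose first that some non-zero $a\in A$ is divisible in $A$ by every
power of $2$. Take $a_n=a/2^n$. These elements generate $\Z[1/2]\,a$, and
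we let $\psi$ be reduction modulo $3$.

Now suppose that there is no such $a$. Since $A$ is not finitely generated,
$A/\Z^r$ is infinite, so $A$ has infinitely many points in the unit cube.
Taking differences, we find non-zero $a_n\in A$ with $a_n\to0$. After
halving each $a_n$ as often as is possible in $A$, we may assume that
$a_n\notin2A$. The group $A/2A$ is finite, because elements whose cosets
are independent over $\Z/2\Z$ are independent over $\Z$. Passing to a
subsequence, we may thus assume that all the $a_n$ lie in one non-zero
coset of $2A$. A linear form $A/2A\to\Z/2\Z$ which is non-zero on this
coset gives $\psi$.
\end{proof}

\begin{theorem}\label{necthm}
Let $G$ be a non-free hereditarily separable group of cardinality
$\aleph_1$. Then some ladder system on a stationary subset of $\omega_1$
has monochromatic uniformization for $\omega$ colours.
\end{theorem}

\begin{proof}
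A subgroup of $G$ of finite rank is separable and pure in itself, hence
free. In particular $G$ is torsion-free. Fix a non-zero $x\in G$ and a
filtration of $V=\Q\otimes G$ with $V_0=0$ and $x\in V_1$. The set
\[
E=\{\delta<\omega_1: G/G_\delta\text{ has a non-free subgroup of finite
rank}\}
\]
is stationary, by the following standard argument. Otherwise some club
containing $0$ misses $E$. For consecutive members $\alpha<\alpha'$ of this
club, $G_{\alpha'}/G_\alpha$ is free by Pontryagin's criterion, so
$G_{\alpha'}=G_\alpha\oplus F_\alpha$ with $F_\alpha$ free. Then
$G=\bigoplus F_\alpha$ is free, a contradiction.

\medskip\noindent
{\em The ladders.}
For $\delta\in E$, identify $G/G_\delta$ with $(G+V_\delta)/V_\delta$.
Applying a linear section of $V\to V/V_\delta$, we obtain a non-free group
$A_\delta$ of finite rank such that
\[
A_\delta\subseteq G+V_\delta\qquad\text{and}\qquad A_\delta\cap V_\delta=0.
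\]
Apply Lemma~\ref{null} to $A_\delta$. It gives elements $a_{\delta,n}$,
generating a subgroup $D_\delta$, and a homomorphism
$\psi_\delta\colon D_\delta\to\Z/6\Z$.

List $V$ as $\langle v_\xi:\xi<\omega_1\rangle$, with every vector
occurring uncountably often. For each $\alpha<\omega_1$, choose a countable
ordinal $\beta(\alpha)$ so large that every member of $V_\alpha$ has an
index between $\alpha$ and $\beta(\alpha)$, and that
$A_\alpha\subseteq V_{\beta(\alpha)}$ if $\alpha\in E$. Let $S$ be the set
of limit ordinals in $E$ which are closed under $\beta$. It is stationary.

Let $\delta\in S$. Each coset $a_{\delta,n}+G$ meets $V_\delta$, and each
member of $V_\delta$ is listed cofinally often below $\delta$. So we can
choose a ladder $\eta_\delta$ on $\delta$ with
\begin{equation}\label{ladder}
v_{\eta_\delta(n)}\in a_{\delta,n}+G\qquad(n<\omega).
\end{equation}
Moreover, $V_\delta$ contains $x$ and every $D_\gamma$ with
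$\gamma\in S\cap\delta$, whereas $V_\delta\cap D_\delta=0$. Hence the
following sum of subgroups of $V$ is direct:
\[
D=\Z x\oplus\bigoplus_{\delta\in S}D_\delta .
\]

\medskip\noindent
{\em The uniformization.}
By Lemma~\ref{two}, it is enough to uniformize a colouring
$c\colon S\to\{0,1\}$. Define a homomorphism $\varphi\colon D\to\Z/6\Z$ by
letting $\varphi(x)=1$, and $\varphi=c(\delta)\psi_\delta$ on $D_\delta$.
By Lemma~\ref{null}(ii),
\begin{equation}\label{code}
\varphi(a_{\delta,n})=0\iff c(\delta)=0 .
\end{equation}
Let $B=G\cap\ker\varphi$. Since $D\cap\Q x=\Z x$, we have
$B\cap\Q x=6\Z x$. Thus $6\Z x$ is pure in $B$, and it is a direct summand
because $B$ is separable. So there is a homomorphism $h\colon B\to6\Z$ with
$h(6x)=6$. Extend it to a linear form $h\colon V\to\Q$; then $h(x)=1$. We
claim that
\begin{equation}\label{cong}
h(g)\in\Z\quad\text{and}\quad\varphi(g)=h(g)+6\Z
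\qquad\text{for all }g\in D\cap G.
\end{equation}
Indeed, if the integer $e$ represents $\varphi(g)$, then $g-ex\in B$, and
so $h(g)-e\in6\Z$.

By Lemma~\ref{null}(i), for each $\delta\in S$ there is $n_\delta$ such
that $|h(a_{\delta,n})|<\frac12$ for all $n\geq n_\delta$. Suppose that
$\eta_\gamma(m)=\eta_\delta(n)$, where $m\geq n_\gamma$ and
$n\geq n_\delta$, and put
\[
g=a_{\gamma,m}-a_{\delta,n}.
\]
Then $g\in D\cap G$ by (\ref{ladder}), and $|h(g)|<1$. By (\ref{cong}),
$h(g)=0$ and hence $\varphi(g)=0$. By (\ref{code}), $c(\gamma)=c(\delta)$.

We may therefore set $f(\eta_\delta(n))=c(\delta)$ for all $\delta\in S$
and $n\geq n_\delta$, and $f=0$ elsewhere. This function uniformizes $c$.
\end{proof}

Theorems~\ref{suffthm} and~\ref{necthm} together prove Theorem~\ref{main}.

\medskip\noindent
{\bf Remark.} Neither the rank of $A_\delta$ nor the case that occurs in
Lemma~\ref{null} has to be independent of $\delta$. So $E$ is never
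partitioned, and $S$ is simply the intersection of $E$ with a club. In the
language of \cite{EM}, the ladder system is carried by a set which
represents the whole of the invariant $\Gamma(G)$.

\end{document}
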